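\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Optimal initial data]{Optimal initial data for parabolic equations with superlinear first order terms and measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider viscous Hamilton--Jacobi equations with growth $1<q<2$ in the gradient and bounded measurable coefficients. We show that solvability is governed by the relative bound of the initial measure with respect to the energy of $W^{(2-q)/q,\,q'}(\R^N)$. If this bound is below a structural constant, the Dirichlet problem in any bounded open set has a global solution. This solution is unique in the corresponding class, and it smooths and decays at the linear rates. Conversely, for nonnegative data, existence forces the bound to stay below a second structural constant on compact subsets. In Lipschitz domains a bound of this kind is necessary up to the boundary if $q>3/2$, and this exponent is sharp. All dimensions and the borderline growth $q=\frac{N+2}{N+1}$ are included. Uniqueness requires neither a convex Hamiltonian nor a linear operator.
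\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to identify the initial data which can be prescribed for a parabolic equation with a superlinear gradient term. Unless otherwise stated, $\Omega$ is a bounded open subset of $\R^N$, $N\ge1$, and $Q_T=(0,T)\times\Omega$. Our guiding example is
\begin{equation}\label{mod}
\begin{cases}
u_t-\dive(A(t,x)Du)=|Du|^q&\text{in }Q_T,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0)=\mu&\text{in }\Omega,
\end{cases}
\end{equation}
where $1<q<2$, the matrix $A$ is measurable, bounded and uniformly coercive, and $\mu$ is a function or a measure. We set
\[
p=\frac q{q-1},\qquad \beta=p-2=\frac{2-q}{q-1},\qquad \sigma=\frac N\beta,\qquad q_*=\frac{N+2}{N+1}.
\]
The equation is invariant under $u\mapsto r^\beta u(r^2t,rx)$. The space $L^\sigma$ is critical for this scaling, and $\sigma=1$ when $q=q_*$.

For the heat operator in $\R^N$, the theory in Lebesgue spaces is due to Ben-Artzi, Souplet and Weissler \cite{BSW}, who also gave examples of nonexistence and nonuniqueness. Larger classes were reached by Ishige, Kawakami and Okabe \cite{IKO}, who proved existence under Morrey conditions and, at $q=q_*$, under logarithmic Orlicz conditions; see also \cite{Zh}. Nguyen \cite{Ng} obtained existence under a capacitary smallness condition, for coefficients with small BMO oscillation in Reifenberg flat domains. These results rest on pointwise or Calder\'on--Zygmund estimates of the gradient. For rougher coefficients, the gradient estimates of \cite{Ng} cover a limited range of exponents.

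Measurable coefficients and the full subquadratic range were first treated together by Magliocca and Porretta \cite{MP}. For $N>2$ they proved existence, uniqueness, smoothing and exponential decay for \eqref{mod}, with data in $L^\sigma$ if $q>q_*$ and in $L^1$ if $q<q_*$. At $q=q_*$ they need data in $L^m$ with $m>1$, and for $N\le2$ they do not reach the exponent $\sigma$. Their uniqueness proof uses the linearity of the operator and the convexity of the Hamiltonian. Leonori and Magliocca \cite{LM} removed both assumptions, but only for $q\le 2-\frac N{N+2}$.

Capacitary conditions which are both necessary and sufficient, up to constants, are known for $u_t-\Delta u=u^q$ (Baras and Pierre \cite{BP}) and for the stationary Riccati equation (Hansson, Maz'ya and Verbitsky \cite{HMV}). We are not aware of such a criterion for the initial datum in \eqref{mod}, even when $A=I$. We prove one here, and we extend the main theorem of \cite{MP} to the resulting class.

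\medskip
To state the results, let
\[
[f]^p=\iint_{\R^N\times\R^N}\frac{|f(x)-f(y)|^p}{|x-y|^{N+\beta}}\,dx\,dy
\]
be the energy of $W^{\theta,p}(\R^N)$, where $\theta=\beta/p=(2-q)/q\in(0,1)$. Measures on $\Omega$ are extended by zero. For $R>0$, let $\cN_R(\mu)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{trace}
\int|f|^p\,d|\mu|\le \cN_R(\mu)\big([f]^p+R^{-\beta}\|f\|_p^p\big)\qquad\forall f\in C_c(\R^N),
\end{equation}
and set
\[
\cN(\mu)=\lim_{R\to0}\cN_R(\mu)=\inf_{R>0}\cN_R(\mu).
\]
This is the relative bound of $|\mu|$ with respect to $[\,\cdot\,]^p$. It is finite exactly when $|\mu|$ is dominated by a multiple of the $W^{\theta,p}$ capacity \cite{Ma}, although we shall not use this fact. We denote the Poisson kernel by $P_r(x)=c_Nr(r^2+|x|^2)^{-(N+1)/2}$. Weak and distributional solutions are defined in Section~\ref{notions}.

\begin{theorem}\label{main}
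There are positive constants $\delta_0,\delta_*,R_0,C$, depending only on $N$, $q$ and the ellipticity bounds of $A$, with the following property. Let $\mu$ be a finite signed measure on $\Omega$ such that $\cN_R(\mu)\le\delta_0$ for some $R\le R_0$; this is the case whenever $\cN(\mu)<\delta_0$. Then:
\begin{enumerate}[(i)]
\item Problem \eqref{mod} has a global weak solution $u$ with $\sup_{t>0}\cN_R(u(t))\le\delta_*$. On any interval $(0,T)$, it is the only weak solution such that
\begin{equation}\label{tame}
\sup_{0<t<T}\cN_{R'}(u(t))\le\delta_*\qquad\text{for some }R'>0.
\end{equation}
\item For $0<t\le R^2$,
\begin{equation}\label{short}
|u(t)|\le C\,P_{\sqrt t}*|\mu|,\qquad \|u(t)\|_\infty\le C\,\cN_R(\mu)\,t^{-\beta/2}.
\end{equation}
In particular, $\|u(t)\|_r\le Ct^{-\frac N2(\frac1m-\frac1r)}\|u_0\|_m$ if $\mu=u_0\in L^m(\Omega)$ and $1\le m\le r\le\infty$.
\item For $t\ge R^2$,
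\begin{equation}\label{long}
\|u(t)\|_\infty\le C_{R,\Omega}\,|\mu|(\Omega)\,e^{-\lambda_1t},
\end{equation}
where $\lambda_1$ is the largest number such that $\int_\Omega ADv\cdot Dv\ge\lambda_1\int_\Omega v^2$ for a.e.\ $t$ and all $v\in H^1_0(\Omega)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{nec}
Suppose that the equation in \eqref{mod} has a distributional solution, on some time interval, with initial datum $\mu\ge0$.
\begin{enumerate}[(i)]
\item For every compact $K\subset\Omega$ we have $\cN(\chi_K\mu)\le\delta_1$, where $\delta_1$ depends only on $N$, $q$ and $\|A\|_\infty$.
\item If $\Omega$ is Lipschitz and $q>3/2$, then $\cN(\mu)\le\delta_1'$, where $\delta_1'$ depends also on $\Omega$.
\end{enumerate}
\end{theorem}

Some comments on these statements are in order.

\begin{itemize}
\item Let $\mu\ge0$ be finite. Assume that $\mu$ has compact support in $\Omega$, or that $\Omega$ is Lipschitz and $q>3/2$. Then \eqref{mod} is solvable for \emph{some} positive multiple of $\mu$ if and only if $\cN(\mu)<\infty$, and for \emph{every} positive multiple if and only if $\cN(\mu)=0$. Neither condition involves $A$. In $\R^N$ the same criterion holds for all $q\in(1,2)$; see Corollary~\ref{cauchy}.

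\item Theorem~\ref{main} contains \cite[Theorem 1.1]{MP}. Indeed, $\cN$ vanishes on $L^\sigma$ if $q>q_*$, and on all finite measures if $q<q_*$. Moreover, every solution in the class of \cite{MP} satisfies \eqref{tame}. The exponent $\sigma$ is now reached for $N=1,2$ as well.

\item For $q>q_*$ the critical point singularity is $|x|^{-\beta}$. For $q=q_*$ it is $|x|^{-N}|\log|x||^{-N-2}$. In the latter case all data in $L(\log L)^{N+1}$ are allowed, and the power $N+1$ cannot be lowered. For the heat operator, the sufficiency part of these assertions is in \cite{IKO}.

\item Some restriction like \eqref{tame} is needed for uniqueness, see \cite{BSW,LM}. For $q<q_*$ it is automatically satisfied on every smaller time interval.

\item We do not claim that $\delta_0=\delta_1$, and Theorem~\ref{nec} concerns nonnegative data only. For $q_*\le q\le3/2$, part (ii) of that theorem is false (Proposition~\ref{example}). In this range we do not characterize the admissible concentration of $\mu$ at $\partial\Omega$.
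\end{itemize}

We now describe the proofs. The solution is compared with the harmonic extension $V(t)=P_{\sqrt t}*|\mu|$. The use of such a kernel as a majorant comes from \cite{IKO}, and the passage from \eqref{trace} to a pointwise inequality for $V$ is modelled on \cite{HMV,KV}. No pointwise bound on $Du$ is available. However, $Du$ is controlled by $t^{-1/2}V$ in $L^2$ average on Whitney cylinders, and this suffices because $q<2$. (See \cite{AB} for Whitney averages in other problems with rough coefficients.)

For uniqueness, the linearized drift $|Du|^{q-1}$ need not have the integrability required by the linear theory. We absorb it by using the equation of $u$ a second time, as in the classical energy estimates for small solutions under natural growth \cite{LSU}. The necessary condition relies on the duality between Hamilton--Jacobi and continuity equations. We spread the density $|f|^p$ by a mollifier and show that the cost of this transport is at most a multiple of $[f]^p$.

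The arguments apply to the problem
\begin{equation}\label{P}\tag{P}
\begin{cases}
u_t-\dive a(t,x,Du)=H(t,x,Du)&\text{in }Q_T,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0)=\mu&\text{in }\Omega.
\end{cases}
\end{equation}
Here $a$ and $H$ are Carath\'eodory functions, defined for all $t>0$. Omitting the variables $(t,x)$, we assume that for some positive $\alpha,\Lambda,\gamma$
\begin{gather}
(a(\xi)-a(\eta))\cdot(\xi-\eta)\ge\alpha|\xi-\eta|^2,\qquad |a(\xi)-a(\eta)|\le\Lambda|\xi-\eta|,\qquad a(0)=0,\label{A}\tag{A}\\
|H(\xi)|\le\gamma|\xi|^q,\qquad |H(\xi)-H(\eta)|\le\gamma(1+|\xi|+|\eta|)^{q-1}|\xi-\eta|.\label{H}\tag{H}
\end{gather}
The estimates of \cite{MP} are proved under growth and coercivity conditions alone. We require more because we also want uniqueness.

\begin{theorem}\label{gen}
Assume \eqref{A} and \eqref{H}. Then Theorem~\ref{main} holds for \eqref{P}, with constants depending on $N,q,\alpha,\Lambda,\gamma$, and with $a(t,x,Dv)$ in place of $ADv$ in the definition of $\lambda_1$. If $u,v$ are the solutions with data $\mu,\tilde\mu$, both satisfying the hypothesis for the same $R$, then
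\begin{equation}\label{lip}
\cN_R\big((u-v)^+(t)\big)\le C\,\cN_R\big((\mu-\tilde\mu)^+\big)\qquad\text{for }0<t\le R^2,
\end{equation}
and $\mu\le\tilde\mu$ implies $u\le v$ for all times. If also $H(\xi)\ge\gamma_0|\xi|^q$ with $\gamma_0>0$, then Theorem~\ref{nec} holds for \eqref{P}, with $\Lambda$ and $\gamma_0$ in place of $\|A\|_\infty$.
\end{theorem}

The plan is as follows. Section~\ref{prel} contains the definitions and the estimates on $V$. Section~\ref{apriori} is devoted to a priori estimates, and Section~\ref{exist} to existence, smoothing and decay. In Section~\ref{classes} we evaluate $\cN$ on concrete classes of data. Comparison and uniqueness are proved in Section~\ref{comp}, and the necessary conditions in Section~\ref{opt}.

\subsection*{Notation}
Unless otherwise indicated, $C$ and $c$ are positive constants depending only on $N,q,\alpha,\Lambda,\gamma$. Functions on $\Omega$ are extended by zero, and convolutions act on $x$. We write
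\[
Q_r(t,x)=(t-r^2,t)\times B_r(x),\qquad W(t,x)=Q_{\sqrt t/4}(t,x).
\]
Finally, $T_k(z)=\max\{-k,\min\{k,z\}\}$ and $G_k(z)=z-T_k(z)$. Assumptions \eqref{A} and \eqref{H} are in force throughout.

\section{Solutions and initial data}\label{prel}

\subsection{Notions of solution}\label{notions}

\begin{definition}
A \emph{weak solution} of \eqref{P} on $(0,T)$ is a function
\[
u\in L^2_{loc}((0,T);H^1_0(\Omega))\cap C((0,T);L^1(\Omega))
\]
which solves the equation in $\mathcal D'(Q_T)$ and satisfies $\int_\Omega u(t)\varphi\to\int_\Omega\varphi\,d\mu$ as $t\to0$, for all bounded continuous $\varphi$ on $\Omega$. It is \emph{tame at scale $R$} if $\cN_R(u(t))\le\delta_*$ for all $t\in(0,T)$.
\end{definition}

By Prokhorov's theorem for signed measures \cite[\S8.6]{Bo}, the initial condition implies that $|u(t_n)|$ is bounded in $L^1(\Omega)$ and tight in $\Omega$ whenever $t_n\to0$. For nonexistence we use a weaker notion, with no boundary condition.

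\begin{definition}\label{distr}
A \emph{distributional solution} with datum $\mu$, a Radon measure on $\Omega$, is a function $u\in L^q_{loc}((0,T);W^{1,q}_{loc}(\Omega))$ which solves the equation in $\mathcal D'(Q_T)$ and satisfies $\int u(t)\varphi\to\int\varphi\,d\mu$ for all $\varphi\in C_c(\Omega)$, as $t\to0$ outside a null set.
\end{definition}

By a \emph{bounded solution} on $[t_0,t_1]$ we mean a bounded function in $L^2(t_0,t_1;H^1_0)\cap C([t_0,t_1];L^2)$ which solves the equation. Its time derivative lies in $L^2(t_0,t_1;H^{-1})+L^1$. For finitely many bounded functions with this regularity, mollification in time justifies the usual chain rule for $F(w_1,\dots,w_n)$, provided $DF$ is locally Lipschitz and $DF(0)=0$. For a single function which is only a weak solution, the same holds if $F'\in W^{1,\infty}(\R)$ and $F'(0)=0$.

\subsection{Estimates on the harmonic extension}

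The quantity $\cN_R$ is subadditive, homogeneous, and monotone in $|\mu|$ and in $R$. It is translation invariant, so it does not increase under convolution with a probability density. On nonnegative measures it is weakly lower semicontinuous. By truncation and Fatou's lemma, \eqref{trace} extends to all continuous $f\in L^p(\R^N)$. Moreover,
\begin{equation}\label{morrey}
\cN_R(g)\le R^\beta\|g\|_\infty,\qquad |\mu|(B_r(x))\le C\cN_R(\mu)\,r^{N-\beta}\quad(r\le R).
\end{equation}
The second inequality follows by taking a rescaled cut-off function in \eqref{trace}.

The Poisson kernel has unit mass and satisfies, for $\varrho\le r$,
\begin{equation}\label{poisson}
P_r*P_\varrho=P_{r+\varrho}\le2P_r,\qquad \frac\varrho rP_r\le P_\varrho\le\Big(\frac r\varrho\Big)^NP_r,\qquad |DP_r|\le\frac CrP_r.
\end{equation}
Hence, if $\nu\ge0$ and $V(t)=P_{\sqrt t}*\nu$, the values $V(s,y)$ and $V(t,x)$ are comparable for $t/2\le s\le t$ and $|x-y|\le2\sqrt t$.

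\begin{lemma}\label{key}
Let $\nu\ge0$ be a Radon measure on $\R^N$ with $\delta=\cN_R(\nu)<\infty$, and let $V(t)=P_{\sqrt t}*\nu$. For $0<t\le R^2$ and every bounded Borel set $E$,
\begin{gather}
V(t)\le C\delta\,t^{-\beta/2},\label{ka}\\
\int_0^{R^2}\!\!\int_{\R^N}s^{-q/2}\big(P_{\sqrt s}*(\chi_E\nu)\big)^q\,dx\,ds\le C\delta^{q-1}\nu(E),\label{kb}\\
\int_0^tP_{\sqrt t}*\big(s^{-q/2}V(s)^q\big)\,ds\le C\delta^{q-1}V(t).\label{kc}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{ka} follows from \eqref{morrey} by covering $\R^N$ with balls of radius $\sqrt t$.

The left side of \eqref{kb} equals $2\int_0^R\|r^\theta P_r*(\chi_E\nu)\|_q^q\,\frac{dr}r$, and we estimate it by duality. Let $F\in C_c((0,R)\times\R^N)$ satisfy $\int_0^R\|F(r)\|_p^p\frac{dr}r\le1$, and put
\[
f=\int_0^Rr^\theta P_r*F(r)\,\frac{dr}r.
\]
Then $\|f\|_p\le CR^\theta$. Since $\|P_r(\cdot+h)-P_r\|_1\le C\min\{1,|h|/r\}$,
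\[
|h|^{-\theta}\|f(\cdot+h)-f\|_p\le C\int_0^R\min\Big\{\Big(\frac r{|h|}\Big)^\theta,\Big(\frac{|h|}r\Big)^{1-\theta}\Big\}\|F(r)\|_p\,\frac{dr}r.
\]
Young's inequality on the multiplicative group $(0,\infty)$ gives $[f]\le C$. By \eqref{trace}, $\int_E|f|\,d\nu\le\nu(E)^{1/q}(C\delta)^{1/p}$. This proves \eqref{kb}, because $q/p=q-1$.

For \eqref{kc}, let $r=\sqrt t$ and $x\in\R^N$, and split $\nu$ into its parts inside and outside $B_{2r}(x)$. To the first part we apply \eqref{kb}, together with $\nu(B_{2r}(x))\le Cr^NV(t,x)$. The extension of the second part is at most $CV(t,x)$ on $(0,t)\times B_r(x)$. Therefore
\[
\int_0^t\fint_{B_r(x)}s^{-q/2}V^q\,dy\,ds\le C\delta^{q-1}V(t,x)+Cr^{2-q}V(t,x)^q\le C\delta^{q-1}V(t,x),
\]
where we used \eqref{ka} and $2-q=\beta(q-1)$. Now convolve with $P_r$. Since $P_r\le CP_r*(\chi_{B_r}/|B_r|)$ and $P_r*V(t)\le2V(t)$, we obtain \eqref{kc}.
\end{proof}

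The next lemma allows us to work with averages in place of pointwise bounds.

\begin{lemma}\label{cover}
With $V$ as above, let $h\ge0$ satisfy $\fint_{W(s,x)}h\le s^{-q/2}V(s,x)^q$ for all $s\le t$ and $x\in\R^N$. If $\varpi\equiv1$, or $\varpi=P_r(x_0-\cdot)$ with $r\ge\sqrt t$, then
\[
\int_0^t\!\!\int_{\R^N}h\,\varpi\le C\int_0^t\!\!\int_{\R^N}s^{-q/2}V^q\,\varpi.
\]
In particular, $\int_0^tP_{\sqrt t}*h(s)\,ds\le C\cN_{\sqrt t}(\nu)^{q-1}V(t)$.
\end{lemma}

\begin{proof}
Let $t_j=(15/16)^jt$ and $I_j=(t_{j+1},t_j)$, so that $W(t_j,x)=I_j\times B_{\sqrt{t_j}/4}(x)$. The weight $\varpi$ is essentially constant on balls of radius $\sqrt t$. By Fubini's theorem,
\[
\int_{I_j}\!\int h\varpi\le C|I_j|\int\varpi(x)\Big(\fint_{W(t_j,x)}h\Big)dx\le C\int_{I_j}\!\int s^{-q/2}V^q\varpi.
\]
Sum over $j$. The last assertion follows from \eqref{kc} with $R=\sqrt t$.
\end{proof}

\section{A priori estimates}\label{apriori}

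\subsection{Contraction and duality for bounded solutions}

\begin{lemma}\label{max}
If $u$ is a bounded solution on $[t_0,t_1]$, then $\|u(t)\|_\infty$ is nonincreasing, and
\[
\|u(t)\|_2\le Ke^{-\kappa(t-t_0)}\|u(t_0)\|_2,\qquad \int_{t_0}^{t_1}\!\!\int_\Omega|Du|^2\le K.
\]
The constants $K,\kappa>0$ depend only on the structure, on $\Omega$, and on an upper bound for $\|u(t_0)\|_\infty$.
\end{lemma}

\begin{proof}
Let $c_P$ be such that $\|z\|_2\le c_P\|Dz\|_2$ on $H^1_0(\Omega)$. Choose $\ell$ so large that $\gamma|\xi|^q\le\frac\alpha{4c_P}|\xi|+\frac{\alpha\ell}4|\xi|^2$. For $k\ge0$ let $w=|G_k(u)|$ and
\[
\Psi=\ell^{-1}(e^{\ell w}-1-\ell w),\qquad\Phi=2\ell^{-1/2}(e^{\ell w/2}-1).
\]
Then $|D\Phi|^2=\ell e^{\ell w}|Dw|^2$, $(e^{\ell w}-1)|Dw|\le\Phi|D\Phi|$ and $\Psi\le\Phi^2$. The test function $(e^{\ell w}-1)\sign u$ gives
\[
\frac d{dt}\int_\Omega\Psi+\frac\alpha2\int_\Omega|D\Phi|^2\le0.
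\]
Taking $k=\|u(s)\|_\infty$ yields the monotonicity. Taking $k=0$ and using Poincar\'e's inequality yields the other two estimates.
\end{proof}

Let $u,v$ be bounded solutions on $[\tau,t]$, and set
\[
w=u-v,\qquad y=w^+,\qquad g=H(Du)-H(Dv).
\]
Then $w_t-\dive(BDw)=g$ for a symmetric measurable matrix $B$ with ellipticity bounds depending only on $\alpha,\Lambda$. Indeed, take $B=I$ where $Dw=0$. Elsewhere let $e=Dw/|Dw|$, write $a(Du)-a(Dv)=|Dw|(\lambda e+b)$ with $b\perp e$, and take
\[
B=\lambda\,e\otimes e+b\otimes e+e\otimes b+\Big(\frac\alpha2+\frac{2\Lambda^2}\alpha\Big)(I-e\otimes e).
\]
Given $0\le\psi\in C_c^\infty(\Omega)$, let $z$ solve $-z_s-\dive(BDz)=0$ for $s<t$, with $z(t)=\psi$ and zero boundary values. By the maximum principle and Aronson's theorem \cite{Ar}, the Green function is at most $C(t-s)^{-N/2}e^{-c|x-x'|^2/(t-s)}$, with constants independent of $\Omega$. Thus
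\begin{equation}\label{z}
0\le z\le\|\psi\|_\infty,\qquad z(s)\le CP_{\sqrt{t-s}}*\psi.
\end{equation}
For $S\in C^2(\R)$ with $S(0)=0$, the chain rule gives
\begin{equation}\label{dual}
\frac d{ds}\int_\Omega S(w)z=\int_\Omega gS'(w)z-\int_\Omega S''(w)\,z\,BDw\cdot Dw.
\end{equation}
Let $S$ run through convex approximations of the positive part. By \eqref{z} and \eqref{poisson} we obtain, for $0\le\tau<t$,
\begin{equation}\label{duh}
P_{\sqrt t}*y(t)\le CP_{\sqrt t}*y(\tau)+C\int_\tau^tP_{\sqrt t}*\big(|g|\chi_{\{w>0\}}\big)(s)\,ds.
\end{equation}

\subsection{Local estimates}

The following estimate for the difference of two solutions replaces the convexity argument of \cite{MP}.

\begin{lemma}\label{local}
There is $\eps_0>0$ with the following property. Let $r\le1$, and let $u,v$ be bounded solutions on $[t-r^2,t]$ with $|u|,|v|\le\eps_0r^{-\beta}$. Then $y=(u-v)^+$ satisfies, for every $x\in\R^N$,
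\[
\sup_{Q_{r/2}(t,x)}y+r\Big(\fint_{Q_{r/2}(t,x)}|Dy|^2\Big)^{1/2}\le C\fint_{Q_r(t,x)}y.
\]
\end{lemma}

\begin{proof}
Since $r\le1$, the scaling $u\mapsto r^\beta u(r^2t,rx)$ preserves \eqref{A} and \eqref{H}. So we may assume $r=1$, and we take $\eps_0\le1$. Note that
\[
|H(Du)|\le\gamma(1+|Du|^2),\qquad|g|\le\gamma(1+|Du|+|Dv|)|Dw|.
\]
Let $y_k=(w-k)^+$ with $k\ge0$, and let $\eta\ge0$ be a smooth cut-off vanishing near the parabolic boundary of $Q_1$. Define the finite quantities
\begin{gather*}
E=\iint|Dy_k|^2\eta^2,\qquad G=\iint(|Du|^2+|Dv|^2)y_k^2\eta^2,\\
L=\iint y_k^2(\eta^2+|D\eta|^2+\eta|\eta_t|).
\end{gather*}
Testing the equation of $w$ with $y_k\eta^2$ gives
\begin{equation}\label{en}
\sup_s\int y_k^2\eta^2+E\le C(G+L).
\end{equation}

To estimate $G$, test the equation of $u$ with $uy_k^2\eta^2$, test that of $w$ with $u^2y_k\eta^2$, and add. The time derivatives combine into that of $\frac12u^2y_k^2$. Dropping the final value and the nonnegative term $u^2\eta^2BDy_k\cdot Dy_k$, we find
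\begin{align*}
\alpha\iint|Du|^2y_k^2\eta^2\le{}&C\iint|u|\,|Du|\big(y_k|Dy_k|\eta^2+y_k^2\eta|D\eta|\big)+\iint|H(Du)|\,|u|\,y_k^2\eta^2\\
&+C\iint u^2\big(|Dy_k|y_k\eta|D\eta|+|g|y_k\eta^2+y_k^2\eta|\eta_t|\big).
\end{align*}
Each term on the right contains a factor $u$, so the right side is at most $C\eps_0(E+G+L)$. The same holds with $v$ in place of $u$. By \eqref{en}, $G\le C\eps_0(G+L)$, and hence $G\le L$ for small $\eps_0$.

Thus the left side of \eqref{en} is at most $CL$, for all $k\ge0$ and all $\eta$. These are the energy inequalities of De Giorgi's iteration. That iteration, followed by the usual interpolation, gives $\sup_{Q_{3/4}}y\le C\iint_{Q_1}y$ (see \cite[Chapter V]{Di}). The gradient bound follows from the case $k=0$.
\end{proof}

Since $0$ is a solution, the lemma applies to $u^+$ and $u^-$ as well. We shall use it in the following form. Let $t\le1$, and suppose that for $3t/4\le s\le t$
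\begin{equation}\label{hyp}
\|u(s)\|_\infty,\ \|v(s)\|_\infty\le\eps_0s^{-\beta/2},\qquad P_{\sqrt s}*y(s)\le MV(s),
\end{equation}
where $V(s)=P_{\sqrt s}*\nu$ for some $\nu\ge0$. With $r=\sqrt t/2$ we have $\fint_{Q_r(t,x)}y\le CMV(t,x)$. Therefore
\begin{equation}\label{whit}
y(t)\le CMV(t),\qquad\Big(\fint_{W(t,x)}|Dy|^2\Big)^{1/2}\le CMt^{-1/2}V(t,x).
\end{equation}

\subsection{The pointwise bound}

\begin{proposition}\label{ap}
There are $\delta_2,C_0>0$ with the following property. Let $u$ be a bounded solution on $[0,T]$ with $|u(0)|\le\nu\in L^\infty(\R^N)$, and suppose that $\cN_R(\nu)\le\delta_2$ for some $R\le1$. Then, with $V(t)=P_{\sqrt t}*\nu$,
\[
|u(t)|\le C_0V(t),\qquad\Big(\fint_{W(t,x)}|Du|^2\Big)^{1/2}\le C_0t^{-1/2}V(t,x)\qquad\text{for }t\le\min\{T,R^2\}.
\]
\end{proposition}

\begin{proof}
We may take $T\le R^2$. After adding to $\nu$ a small constant, which is sent to zero at the end, we may assume that $\inf\nu>0$ and $\cN_R(\nu)\le2\delta_2$. Then
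\[
M(t)=\sup_{0<s\le t}\big\|(P_{\sqrt s}*|u(s)|)/V(s)\big\|_\infty
\]
is bounded. It is continuous on $(0,T]$ because $u\in C([0,T];L^2)$.

Suppose that $t_*\le T$ is such that
\begin{equation}\label{boot}
\|u(s)\|_\infty\le\eps_0s^{-\beta/2}\qquad\text{for }s\le t_*.
\end{equation}
This is true for small $t_*$, as $u$ is bounded. By \eqref{whit}, $\fint_{W(s,x)}|H(Du)|\le CM(s)^qs^{-q/2}V(s,x)^q$ for $s\le t_*$. Apply \eqref{duh} to $u^\pm$ with $\tau=0$, and then Lemma~\ref{cover}. This gives
\[
M(t)\le C_1+C_2\,\cN_{\sqrt t}(\nu)^{q-1}M(t)^q\qquad\text{for }t\le t_*.
\]
By \eqref{morrey}, $\cN_{\sqrt t}(\nu)\to0$ as $t\to0$, so $M(0^+)\le C_1$. If $C_2(2\delta_2)^{q-1}(2C_1)^q<C_1$, then $M$ cannot take the value $2C_1$. By continuity $M\le2C_1$ on $(0,t_*]$, and \eqref{whit} gives the desired estimates on this interval.

In particular, by \eqref{ka}, $\|u(t_*)\|_\infty\le C\delta_2t_*^{-\beta/2}\le\eps_0(2t_*)^{-\beta/2}$ if $\delta_2$ is small. By Lemma~\ref{max}, \eqref{boot} then holds up to $\min\{2t_*,T\}$. After finitely many steps we reach $T$.
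\end{proof}

\section{Existence, regularizing effects and long time decay}\label{exist}

The constant $\delta_*\le\min\{1,\delta_2\}$ is subject to finitely many structural smallness conditions, which appear in Proposition~\ref{reg} and Section~\ref{comp}. We set $R_0=\delta_*^{q-1}$, and we choose $\delta_0\le\delta_*$ below.

\subsection{Existence and short time estimates}\label{constr}

Let $\cN_R(\mu)\le\delta_0$ with $R\le R_0$, and let $V(t)=P_{\sqrt t}*|\mu|$. Let $\rho_n$ be standard mollifiers. Put $\mu_n=\chi_\Omega(\rho_n*\mu)$ and $H_n=T_n(H)$. The function $H_n$ is bounded and satisfies \eqref{H}. By the theory of pseudomonotone operators \cite{Li}, the problem with $H_n$ and $\mu_n$ has a global solution $u_n$, and $|u_n(t)|\le\|\mu_n\|_\infty+nt$.

Proposition~\ref{ap} applies with $\nu=\rho_n*|\mu|$. Together with Lemma~\ref{max} it gives
\begin{equation}\label{un}
|u_n(t)|\le C_0\,\rho_n*V(t)\quad(t\le R^2),\qquad\|u_n(t)\|_\infty\le C\cN_R(\mu)\min\{t,R^2\}^{-\beta/2}\quad(t>0).
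\end{equation}
It also gives a uniform bound in $L^2(\tau,T;H^1_0)$ for all $0<\tau<T$. By Simon's compactness theorem \cite{Si}, a subsequence converges to some $u$ in $L^m_{loc}((0,\infty);L^m(\Omega))$ for every finite $m$.

Test the equation of $u_n-u_k$ with $\zeta(t)(u_n-u_k)$, where $\zeta$ is a cut-off. The first order terms are bounded in $L^{2/q}$, so their contribution tends to zero. Hence $u_n\to u$ in $L^2(\tau,T;H^1_0)\cap C([\tau,T];L^2)$. Thus $u$ solves the equation and satisfies \eqref{short}. The $L^m$--$L^r$ estimate follows by Young's inequality. By \eqref{un} and \eqref{morrey}, $\cN_R(u(t))\le C\delta_0$ for all $t>0$, and we choose $\delta_0$ so that $C\delta_0\le\delta_*$.

It remains to check the initial condition. By Proposition~\ref{ap}, Lemma~\ref{cover} with $\varpi=1$, and Jensen's inequality,
\[
\iint_{Q_t}|Du_n|^q\le C\int_0^t\!\!\int_{\R^N}s^{-q/2}V^q.
\]
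By \eqref{kb} with $E=\Omega$, the right side tends to zero as $t\to0$. It is independent of $n$, so the equation gives $u(t)\to\mu$ in $\mathcal D'(\Omega)$. Finally, by \eqref{short}, $u(t)$ is bounded in $L^1$, and for compact $K\subset\Omega$
\[
\limsup_{t\to0}\int_{\Omega\setminus K}|u(t)|\le C|\mu|(\Omega\setminus\operatorname{int}K).
\]
The convergence therefore holds against all bounded continuous functions. This proves the existence part of Theorem~\ref{main}(i), and part (ii), for \eqref{P}.

\subsection{Large times}

The last step of the following argument is taken from \cite{MP}. Here constants may depend on $R$ and $\Omega$.

For $t\ge R^2$ we have $\|u(t)\|_\infty\le C|\mu|(\Omega)$ by \eqref{short} and Lemma~\ref{max}. We also have $\|u(t)\|_\infty\le\eps_0R^{-\beta}$ by \eqref{un}, if $\delta_0$ is small. Lemma~\ref{local} then gives
\begin{equation}\label{2inf}
\|u(t)\|_\infty\le C\sup_{t-R^2\le s\le t}\|u(s)\|_2\qquad\text{for }t\ge2R^2.
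\end{equation}
Hence $\|u(t)\|_\infty\le Ce^{-\kappa t}$ by Lemma~\ref{max}. Next, by the inequalities of H\"older and Poincar\'e,
\[
\gamma\int_\Omega|Du|^q|u|\le\gamma\|u\|_\infty^{q-1}\|Du\|_2^q\|u\|_2^{2-q}\le Ce^{-\kappa(q-1)t}\int_\Omega a(Du)\cdot Du.
\]
So there is $t_1$, depending only on $R$, $\Omega$ and the structure, such that
\[
\frac d{dt}\|u\|_2^2\le-2\lambda_1\big(1-Ce^{-\kappa(q-1)t}\big)\|u\|_2^2\qquad\text{for }t\ge t_1.
\]
Integrating and using \eqref{2inf}, we obtain \eqref{long}.

\subsection{Regularization of tame solutions}

For uniqueness we need similar estimates for every tame solution.

\begin{proposition}\label{reg}
Let $u$ be a weak solution on $(0,T)$, tame at scale $R\le1$. If $\delta_*$ is small, then $u$ is a bounded solution on every compact subinterval of $(0,T)$. Moreover, there is a measure $\nu_u\ge0$ with $\cN_R(\nu_u)\le\delta_*$ such that
\[
|u(t)|\le C_0P_{\sqrt t}*\nu_u\qquad\text{for }t<T,\ t\le R^2.
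\]
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $0\le w\in H^1(\R^N)$ satisfy $\fint_{B_r(x)}w\le\eps r^{-\beta}$ for all $x$ and all $r\le R$. We claim that
\begin{equation}\label{ledoux}
\int w^{2+2/\beta}\le C\eps^{2/\beta}\Big(\int|Dw|^2+R^{-2}\int w^2\Big).
\end{equation}
This is a variant of Ledoux's inequality \cite{Le}. For $j\ge0$ let $k_j=2^{j+1}\eps R^{-\beta}$ and $r_j=(2\eps/k_j)^{1/\beta}\le R$. The function $\min\{(w-k_j)^+,k_j\}$ vanishes on at least half of every ball of radius $r_j$. Poincar\'e's inequality on these balls gives
\[
k_j^2\,|\{w>k_{j+1}\}|\le C(\eps/k_j)^{2/\beta}\int_{\{k_j<w<k_{j+1}\}}|Dw|^2.
\]
Multiplying by $k_j^{2/\beta}$ and summing, we bound the integral over $\{w>k_1\}$. On the complement, $w^{2/\beta}\le C\eps^{2/\beta}R^{-2}$. This proves \eqref{ledoux}.

\emph{Step 2.} By \eqref{morrey}, inequality \eqref{ledoux} applies to $w_k=|G_k(u(t))|$ with $\eps=C\delta_*$, for all $k\ge0$ and a.e.\ $t$. Since $2/(2-q)=2+2/\beta$, Young's inequality gives, for small $\delta_*$,
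\[
\gamma\int|Dw_k|^qw_k\le\frac\alpha2\int|Dw_k|^2+CR^{-2}\int w_k^2.
\]
Test the equation with $T_n(G_k(u))$ and let $n\to\infty$. For a.e.\ $t_1$ and all $t_2>t_1$ we get
\[
\int w_k^2(t_2)+\alpha\int_{t_1}^{t_2}\!\!\int|Dw_k|^2\le\int w_k^2(t_1)+CR^{-2}\int_{t_1}^{t_2}\!\!\int w_k^2.
\]
Averaging in $t_1$ gives De Giorgi's energy inequalities, with a cut-off in time only. Hence $u$ is bounded on compact time intervals. It is then continuous in $L^2$.

\emph{Step 3.} Proposition~\ref{ap}, applied from time $\tau>0$, gives $|u(\tau+t)|\le C_0P_{\sqrt t}*|u(\tau)|$. Choose $\tau_n\to0$ such that $|u(\tau_n)|$ converges weakly to a measure $\nu_u$ on $\overline\Omega$, and pass to the limit.
\end{proof}

\section{Lebesgue data, the borderline growth and low dimensions}\label{classes}

Let $\omega(r)=r^{N-\beta}$ if $q>q_*$, and $\omega(r)=|\log r|^{-N-1}$ if $q=q_*$.

\begin{proposition}\label{size}
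If $q<q_*$, then $\cN_R(\mu)\le CR^{\beta-N}|\mu|(\Omega)$, so $\cN(\mu)=0$ for every finite measure. If $q\ge q_*$ and $u_0\in L^1(\Omega)$, then
\begin{equation}\label{two}
c\limsup_{r\to0}\frac1{\omega(r)}\sup_x\int_{B_r(x)}|u_0|\ \le\ \cN(u_0)\ \le\ C\limsup_{r\to0}\frac1{\omega(r)}\sup_{|E|\le r^N}\int_E|u_0|.
\end{equation}
\end{proposition}

\begin{proof}
If $q<q_*$, then $\theta p=\beta>N$. The claim is the embedding $W^{\theta,p}\subset L^\infty$, rescaled.

For $q>q_*$, the lower bound is \eqref{morrey}. For $q=q_*$, use \eqref{kb} with $\nu=|u_0|$ and $E=B_r(x)$. For $\varrho\ge r$ we have $P_\varrho*(\chi_E\nu)\ge c\nu(E)\varrho^{-N}$ on $B_\varrho(x)$. Since $2-q=N(q-1)$, it follows that $\nu(E)^q\log(R/r)\le C\cN_R(\nu)^{q-1}\nu(E)$. This is the lower bound, because $1/(q-1)=N+1$.

For the upper bound, let $\tilde\omega(m)=\omega(m^{1/N})$, and let $f^*$ be the decreasing rearrangement of $|f|$. The sharp subcritical and limiting embeddings of $W^{\theta,p}=B^\theta_{p,p}$ \cite[\S\S13, 15]{Tr} state that
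\[
\int_0^{1/2}f^*(m)^p\,d\tilde\omega(m)\le C\big([f]^p+\|f\|_p^p\big).
\]
Here $d\tilde\omega$ is a multiple of $m^{-\beta/N}dm$ if $q>q_*$, and of $m^{-1}|\log m|^{-p}dm$ if $q=q_*$. Suppose that $\int_0^mu_0^*\le\kappa\,\tilde\omega(m)$ for $m\le m_0\le1/2$, and let $k=u_0^*(m_0)$. The Hardy--Littlewood inequality and Hardy's lemma give
\[
\int|G_k(u_0)|\,|f|^p\le\int_0^{m_0}u_0^*\,(f^*)^p\,dm\le\kappa\int_0^{m_0}(f^*)^p\,d\tilde\omega.
\]
Thus $\cN_R(u_0)\le C\kappa+kR^\beta$ for $R\le1$, and we let $R\to0$.
\end{proof}

Suppose $q>q_*$. Then $\cN(u_0)\le C\|u_0\|_{L^{\sigma,\infty}}$, and the proof above gives
\[
\cN_R(u_0)\le C\|G_k(u_0)\|_\sigma+kR^\beta\qquad\text{for all }k\ge0,\ R\le1.
\]
Hence $\cN_R\to0$ uniformly on compact subsets of $L^\sigma(\Omega)$, in every dimension. Consequently, $R$ in Theorem~\ref{main} can be chosen uniformly on such sets, and every weak solution in $C([0,T];L^\sigma)$ is tame. For $q<q_*$ the same holds with bounded sets of $L^1$. For $N=1$ the required exponent is half that of \cite{MP}, and $L^1$ data are allowed for $q<3/2$ rather than $q<4/3$.

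Suppose $q=q_*$. Then \eqref{two} shows that $\cN$ vanishes on $L(\log L)^{N+1}$. If $0\le b<N+1$ and $b+1<b'<N+2$, a function behaving like $|x|^{-N}|\log|x||^{-b'}$ near an interior point lies in $L(\log L)^b$ and has $\cN=\infty$. By Theorem~\ref{nec}, it admits no solution.

For radially nonincreasing data the two sides of \eqref{two} are comparable. This gives the critical singularities stated in the Introduction.

\section{A comparison result for nonlinear operators}\label{comp}

\begin{proposition}\label{compare}
Let $u,v$ be weak solutions on $(0,T)$ with data $\mu,\tilde\mu$, both tame at scale $R\le R_0$. If $\delta_*$ is small, then \eqref{lip} holds for $t<T$, $t\le R^2$.
\end{proposition}

\begin{proof}
All times below are less than $T$ and at most $R^2$, and all constants are independent of $\delta_*$. Let $\pi=(\mu-\tilde\mu)^+$. We may assume that $\cN_R(\pi)<\infty$. Take any $\lambda>0$ with $\lambda\cN_R(\pi)\le\delta_*$, and set
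\[
\nu=\nu_u+\nu_v+\lambda\pi+\delta_*R^{-\beta}dx,\qquad V(t)=P_{\sqrt t}*\nu,
\]
where $\nu_u,\nu_v$ are given by Proposition~\ref{reg}. Then
\[
\cN_R(\nu)\le4\delta_*,\qquad|u|+|v|\le C_0V,\qquad t^{-1/2}V\ge\delta_*R^{-\beta-1}\ge1.
\]
The last inequality holds because $R\le\delta_*^{q-1}$ and $(\beta+1)(q-1)=1$. With $w,y,g$ as in Section~\ref{apriori}, let
\[
M=\sup_t\big\|(P_{\sqrt t}*y(t))/V(t)\big\|_\infty.
\]
Then $M\le2C_0$.

\emph{Step 1. The first order term.} By \eqref{ka}, the smallness condition in \eqref{hyp} holds if $\delta_*$ is small. Hence \eqref{whit} applies to $u^\pm$ and $v^\pm$ with constant $2C_0$, and to $y$ with constant $M$. By \eqref{H} and H\"older's inequality,
\begin{align*}
\fint_{W(t,x)}|g|\chi_{\{w>0\}}&\le C\Big(\fint_{W(t,x)}(1+|Du|+|Dv|)^2\Big)^{\frac{q-1}2}\Big(\fint_{W(t,x)}|Dy|^2\Big)^{\frac12}\\
&\le CMt^{-q/2}V(t,x)^q.
\end{align*}
By \eqref{duh} and Lemma~\ref{cover}, for $0<\tau<t$,
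\begin{equation}\label{step1}
P_{\sqrt t}*y(t)\le CP_{\sqrt t}*y(\tau)+C\delta_*^{q-1}MV(t).
\end{equation}
Similarly, $\fint_{W(t,x)}|g|\le Ct^{-q/2}V(t,x)^q$. Since $\Omega$ is bounded, Lemma~\ref{cover} shows that $g\in L^1(Q_\tau)$.

\emph{Step 2. The initial term.} Let $z$ be the adjoint solution of Section~\ref{apriori} with $z(\tau)=\psi\ge0$, where $B$ is extended by $I$ for negative times. By the De Giorgi--Nash theorem, $z$ is continuous in $(-\infty,\tau)\times\Omega$. Thus $z(s)\to z(0)$ boundedly and locally uniformly in $\Omega$ as $s\to0$.

Integrate \eqref{dual}, with $S$ the identity, over $(s_n,\tau)$, where $s_n\to0$. The functions $|w(s_n)|$ are bounded in $L^1$ and tight, so in the limit
\begin{equation}\label{rep}
\int_\Omega w(\tau)\psi=\int_\Omega z(0)\,d(\mu-\tilde\mu)+\iint_{Q_\tau}gz.
\end{equation}
By \eqref{z}, the right side is at most $C\int\psi\,P_{\sqrt\tau}*\pi+\|\psi\|_\infty\|g\|_{L^1(Q_\tau)}$. Take the supremum over $0\le\psi\le P_{\sqrt t}(x-\cdot)$ and let $\tau\to0$. We obtain
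\[
\limsup_{\tau\to0}P_{\sqrt t}*y(\tau)\le CP_{\sqrt t}*\pi\le C\lambda^{-1}V(t).
\]

\emph{Step 3. Conclusion.} Now \eqref{step1} gives $M\le C\lambda^{-1}+C\delta_*^{q-1}M$. For small $\delta_*$ it follows that $M\le C/\lambda$. By \eqref{whit}, $y(t)\le C\lambda^{-1}V(t)$, and so $\cN_R(y(t))\le C\delta_*/\lambda$. We take $\lambda=\delta_*/\cN_R(\pi)$, or let $\lambda\to\infty$ if $\pi=0$.
\end{proof}

If $\mu\le\tilde\mu$, we conclude that $u\le v$ up to time $R^2$. Restarting from $R^2$, $2R^2$, and so on, gives $u\le v$ on $(0,T)$. Any two tame solutions are tame at a common scale $R\le R_0$, so uniqueness follows. This completes the proof of Theorem~\ref{main} and of the corresponding part of Theorem~\ref{gen}.

\begin{remark}
If moreover $\mu=u_0\in L^m(\Omega)$ with $1\le m<\infty$, the solution belongs to $C([0,\infty);L^m)$. Indeed, apply \eqref{rep} with $v=0$. It shows that $u(\tau)$ differs from the solution of a linear problem with datum $u_0$ by at most $\|g\|_{L^1(Q_\tau)}$ in $L^1$. Hence $u(\tau)\to u_0$ in $L^1$. By \eqref{short}, $|u(\tau)|^m$ is equi-integrable, so the convergence holds in $L^m$.
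\end{remark}

\section{On the optimality of the condition on the data}\label{opt}

In this section we also assume $H(\xi)\ge\gamma_0|\xi|^q$. In Sections~\ref{inter} and~\ref{bdry} we use only this inequality and $|a(\xi)|\le\Lambda|\xi|$, and the constants depend on $N,q,\Lambda,\gamma_0$.

\subsection{Interior necessary condition}\label{inter}

Let $u$ be a distributional solution with datum $\mu\ge0$. Let $\tau<t$ be Lebesgue points of $s\mapsto u(s)\in L^1_{loc}(\Omega)$. Let $\phi\ge0$ be Lipschitz on $[\tau,t]\times\Omega$, and suppose that $\phi_t=-\dive F$, where $F$ is bounded and $\phi,F$ have compact support in $[\tau,t]\times\Omega$. Then
\[
\int u(t)\phi(t)-\int u(\tau)\phi(\tau)\ge\int_\tau^t\!\!\int\Big(\gamma_0|Du|^q\phi-|Du|\big(|F|+\Lambda|D\phi|\big)\Big).
\]
By Young's inequality,
\begin{equation}\label{cost}
\int u(\tau)\phi(\tau)\le\int u(t)\phi(t)+C\int_\tau^t\!\!\int J(\phi,F),\qquad J(\phi,F)=\frac{|F|^p+|D\phi|^p}{\phi^{p-1}},
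\end{equation}
with the convention $0/0=0$. Being convex and homogeneous of degree one, $J$ is subadditive.

Fix a smooth radial probability density $\rho$, supported in $\overline B_1$, with $|D\rho|\le C\rho^{1/q}$. For instance, take a multiple of $\exp(-1/(1-|z|^2))$. For a kernel $k$ write $k_r=r^{-N}k(\cdot/r)$. Then $\partial_r\rho_r=-\dive\,(z\rho)_r$.

\begin{lemma}\label{transport}
Let $f\ge0$ be bounded and measurable. Put $\phi=\rho_r*f^p$ and $F=\frac1{2r}(z\rho)_r*f^p$. Then
\[
J(\phi,F)(x)\le Cr^{-p}\fint_{B_r(x)}|f(y)-f(x)|^p\,dy.
\]
\end{lemma}

\begin{proof}
Let $k$ be $z\rho$ or $D\rho$. Both kernels have mean zero and satisfy $|k|\le C\rho^{1/q}$. Put $b=\phi(x)^{1/p}$. Using $|f^p-b^p|\le p|f-b|(f^{p-1}+b^{p-1})$ and H\"older's inequality,
\[
|k_r*f^p(x)|=|k_r*(f^p-b^p)(x)|\le C\Big(\fint_{B_r(x)}|f-b|^p\Big)^{1/p}\phi(x)^{1/q}.
\]
By Minkowski's inequality, $|b-f(x)|^p\le\int\rho_r(x-y)|f(y)-f(x)|^p\,dy$. So $b$ may be replaced by $f(x)$ in the last average. Since $p/q=p-1$, the lemma follows.
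\end{proof}

\begin{proof}[Proof of Theorem~\ref{nec}(i)]
Let $U\Subset\Omega$ be an open neighborhood of $K$, and fix a Lebesgue point $t$ with $\sqrt t<\dist(U,\partial\Omega)$. For $0\le f\in C_c(U)$, define $\phi(s)$ and $F(s)$ as in Lemma~\ref{transport} with $r=\sqrt s$. Then $\phi_s=-\dive F$. Since $p-2=\beta$,
\[
\int_0^t\!\!\int J(\phi,F)\le C\int_0^\infty r^{1-p-N}\iint_{|x-y|<r}|f(x)-f(y)|^p\,dx\,dy\,dr=C[f]^p.
\]
As $\tau\to0$ along a suitable sequence, $\phi(\tau)\to f^p$ uniformly, and $u(\tau)$ is bounded in $L^1_{loc}$ by the uniform boundedness principle. Thus \eqref{cost} gives
\begin{equation}\label{interior}
\int f^p\,d\mu\le C[f]^p+\big\|\rho_{\sqrt t}*u^+(t)\big\|_{L^\infty(U)}\|f\|_p^p.
\end{equation}
For general $f\in C_c(\R^N)$, apply this to $\zeta|f|$, where $\zeta\in C_c^\infty(U)$ and $\chi_K\le\zeta\le1$. Since $[\zeta|f|]\le[f]+C_\zeta\|f\|_p$, we get
\[
\int_K|f|^p\,d\mu\le\delta_1[f]^p+C_{u,K}\|f\|_p^p,\qquad\delta_1=2^{p-1}C.
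\]
Hence $\cN_R(\chi_K\mu)\le\delta_1$ for small $R$.
\end{proof}

\begin{corollary}\label{cauchy}
Let $1<q<2$, assume the structure conditions on $(0,\infty)\times\R^N$, and let $\mu\ge0$ be a Radon measure on $\R^N$. If $\cN(\mu)<\delta_0$, the Cauchy problem has a global distributional solution which is bounded for $t\ge\tau$, for every $\tau>0$. Conversely, if such a solution exists on some time interval, then $\cN(\mu)\le\delta_1$.
\end{corollary}

\begin{proof}
The converse follows from \eqref{interior}, whose last coefficient is at most $\|u(t)\|_\infty$.

For existence, let $u_n$ be the solution in $B_n$ with datum $\chi_{B_n}\mu$. The radius $R$ and the constants in \eqref{short} are independent of $n$. Lemmas~\ref{max} and~\ref{local} give uniform bounds for $u_n$ in $L^\infty$ and for $Du_n$ in $L^2_{loc}$, away from $t=0$. The compactness argument of Section~\ref{constr}, with a cut-off in $(t,x)$, gives a solution $u$ with $|u(t)|\le CV(t)=CP_{\sqrt t}*\mu$ for $t\le R^2$. By \eqref{whit} and Lemma~\ref{cover},
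\[
\int_0^t\!\!\int|Du_n|^qP_R\le C\int_0^t\!\!\int s^{-q/2}V^qP_R.
\]
The right side is finite for $t=R^2$ by \eqref{kc}, so it tends to zero with $t$. Hence $u$ has initial datum $\mu$.
\end{proof}

\subsection{Up to the boundary}\label{bdry}

\begin{proof}[Proof of Theorem~\ref{nec}(ii)]
Constants may now depend on $\Omega$. Let $x_0\in\partial\Omega$. After a rotation, $\Omega$ coincides with $\{d>0\}$ in some ball $B_{4\ell}(x_0)$, where $d(x)=x_N-h(x')$ has Lipschitz constant $L\ge1$. On $U=\Omega\cap B_\ell(x_0)$ we have $d\ge\dist(\cdot,\partial\Omega)$.

We modify the transport by pushing mass away from the boundary. Fix a Lebesgue point $t$ with $\sqrt t\le\ell/(3L)$. For $0\le f\in C_c(U)$ and $r=\sqrt s\le\sqrt t$, define
\begin{gather*}
X_r(y)=y+(2Lr-d(y))^+e_N,\qquad\phi(s,x)=\int\rho_r(x-X_r(y))f(y)^p\,dy,\\
F(s,x)=\frac1{2r}\int\big(z\rho+2L\chi_{\{d(y)<2Lr\}}\,\rho\,e_N\big)_r(x-X_r(y))f(y)^p\,dy.
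\end{gather*}
Then $\phi_s=-\dive F$. Both $\phi(s)$ and $F(s)$ are supported in $\overline B_{2\ell}(x_0)\cap\{d\ge Lr\}$, a compact subset of $\Omega$ which does not depend on $f$. For small $s$ we have $\phi(s)=\rho_r*f^p$.

At each time, split $(\phi,F)=(\phi_1,F_1)+(\phi_2,F_2)$ according to whether $d(y)\ge2Lr$ or $d(y)<2Lr$. For the second part, H\"older's inequality and $|D\rho|+\rho\le C\rho^{1/q}$ give
\[
\int J(\phi_2,F_2)\,dx\le Cr^{-p}\int_{\{d<2Lr\}}f^p.
\]
To the first part we apply Lemma~\ref{transport} with $\tilde f=f\chi_{\{d\ge2Lr\}}$. For $|x-y|<r$,
\[
|\tilde f(x)-\tilde f(y)|\le|f(x)-f(y)|+f(y)\chi_{\{d(y)<3Lr\}}.
\]
Since $\int_0^\infty r^{1-p}\chi_{\{d<3Lr\}}\,dr=Cd^{-\beta}$, the total cost is at most $C[f]^p+C\int f^pd^{-\beta}$.

Now use \eqref{cost} as before. Combine finitely many boundary charts with \eqref{interior} by a partition of unity. For all $f\in C_c(\Omega)$ we obtain
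\begin{equation}\label{hardy}
\int|f|^p\,d\mu\le C[f]^p+C\int_\Omega\frac{|f|^p}{\dist(x,\partial\Omega)^\beta}\,dx+C_u\|f\|_p^p.
\end{equation}

Let $f\in C_c(\R^N)$ and $\zeta_n=\min\{1,(n\dist(\cdot,\R^N\setminus\Omega)-1)^+\}$. For $x\in\Omega$ we have
\[
|\zeta_n(x)-\zeta_n(y)|\le C\min\{1,|x-y|/\dist(x,\partial\Omega)\}.
\]
It follows that $[\zeta_nf]^p\le C[f]^p+C\int_\Omega|f|^p\dist(x,\partial\Omega)^{-\beta}$. Applying \eqref{hardy} to $\zeta_nf$ and letting $n\to\infty$, we see that \eqref{hardy} holds for $f$.

Finally, $q>3/2$ means that $\theta p=\beta<1$. In this range the fractional Hardy inequality in Lipschitz domains \cite[\S1.4.4]{Gr} gives
\[
\int_\Omega|f|^p\dist(x,\partial\Omega)^{-\beta}\,dx\le C\big([f]^p+\|f\|_p^p\big).
\]
Hence $\cN(\mu)\le\delta_1'$. This completes the proofs of Theorems~\ref{nec} and~\ref{gen}.
\end{proof}

We close by showing that $q>3/2$ cannot be weakened. Recall that $\cN$ vanishes on finite measures when $q<q_*$.

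\begin{proposition}\label{example}
Let $q_*\le q\le3/2$, and let $\Omega$ be a smooth bounded domain with $B_1\cap\{x_N>0\}\subset\Omega\subset\{x_N>0\}$. There is a nonnegative $u_0\in L^1(\Omega)$ with $\cN(u_0)=\infty$ for which $u_t-\Delta u=|Du|^q$ has a global solution in the sense of Definition~\ref{distr}. This solution belongs to $L^2_{loc}((0,\infty);H^1_0(\Omega))$.
\end{proposition}

\begin{proof}
Let $\varphi$ solve
\[
\varphi'+\frac\xi2\varphi=1+(1+\xi)^{-2}\quad\text{on }(0,\infty),\qquad\varphi(0)=0.
\]
By the integrating factor formula, $0\le\varphi\le C(1+\xi)^{-1}$ and $\xi\varphi(\xi)\to2$ as $\xi\to\infty$. The same formula, applied to the differentiated equation, gives $|\varphi'|\le C(1+\xi)^{-2}$.

Put $U=t+\eps t^{-1/2}\varphi(\xi)$ with $\xi=x_N/\sqrt t$. For small $\eps>0$,
\[
U_t-\Delta U=1+2\eps t^{-3/2}(1+\xi)^{-3}>1+|DU|^{3/2}\ge|DU|^q.
\]
Moreover, $0\le U\le t+C\min\{t^{-1/2},x_N^{-1}\}$, and $U\to2\eps/x_N$ locally uniformly as $t\to0$.

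Choose $r_j\to0$ with $\omega(r_j)\le4^{-j}$. Since $1/x_N$ is not integrable near the origin, there are sets $E_j\subset\Omega\cap B_{r_j}$ with $\int_{E_j}dx/x_N=2^{-j}$. Let $u_0=\eps x_N^{-1}\chi_{\bigcup E_j}$. Then $u_0\in L^1(\Omega)$, and $\cN(u_0)=\infty$ by \eqref{two}.

Approximate $u_0$ in $L^1$ by functions $u_{0,n}\in C_c^\infty(\Omega)$ with $0\le u_{0,n}\le\eps/x_N$. Let $u_n$ be the classical solutions of the Dirichlet problem \cite{LSU}. Comparing with $U(\cdot+\tau)$ and letting $\tau\to0$, we get $0\le u_n\le U$. As in Section~\ref{constr}, a subsequence converges to a solution $u\in L^2_{loc}((0,\infty);H^1_0)$.

On compact subsets of $\Omega$ the functions $u_n$ are bounded uniformly up to $t=0$. Testing with $(e^{\ell u_n}-1)\zeta(x)^2$, where $\zeta\in C_c^\infty(\Omega)$ and $\ell$ is large, bounds $Du_n$ in $L^2((0,1);L^2_{loc}(\Omega))$. Hence $u$ attains the datum $u_0$ in the sense of Definition~\ref{distr}.
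\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} D. G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa 22 (1968), 607--694.

\bibitem{AB} P. Auscher, S. Bechtel, \emph{Non-linear parabolic PDEs with rough coefficients and critical data: existence, uniqueness and regularity of weak solutions}, arXiv:2601.05080.

\bibitem{BP} P. Baras, M. Pierre, \emph{Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985), 185--212.

\bibitem{BSW} M. Ben-Artzi, Ph. Souplet, F. B. Weissler, \emph{The local theory for viscous Hamilton--Jacobi equations in Lebesgue spaces}, J. Math. Pures Appl. 81 (2002), 343--378.

\bibitem{Bo} V. I. Bogachev, \emph{Measure Theory}, Vol. II, Springer, 2007.

\bibitem{Di} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.

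\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{HMV} K. Hansson, V. G. Maz'ya, I. E. Verbitsky, \emph{Criteria of solvability for multidimensional Riccati equations}, Ark. Mat. 37 (1999), 87--120.

\bibitem{IKO} K. Ishige, T. Kawakami, S. Okabe, \emph{Existence of solutions to nonlinear parabolic equations via majorant integral kernel}, arXiv:2101.06581.

\bibitem{KV} N. J. Kalton, I. E. Verbitsky, \emph{Nonlinear equations and weighted norm inequalities}, Trans. Amer. Math. Soc. 351 (1999), 3441--3497.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{Le} M. Ledoux, \emph{On improved Sobolev embedding theorems}, Math. Res. Lett. 10 (2003), 659--669.

\bibitem{LM} T. Leonori, M. Magliocca, \emph{Comparison results for unbounded solutions for a parabolic Cauchy--Dirichlet problem with superlinear gradient growth}, arXiv:1711.06634.

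\bibitem{Li} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{MP} M. Magliocca, A. Porretta, \emph{Local and global time decay for parabolic equations with super linear first order terms}, arXiv:1707.01761.

\bibitem{Ma} V. G. Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.

\bibitem{Ng} Q.-H. Nguyen, \emph{Potential estimates and quasilinear parabolic equations with measure data}, Mem. Amer. Math. Soc.; arXiv:1405.2587.

\bibitem{Si} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. 146 (1987), 65--96.

\bibitem{Tr} H. Triebel, \emph{The Structure of Functions}, Birkh\"auser, 2001.

\bibitem{Zh} E. Zhanpeisov, \emph{Existence of solutions to fractional semilinear parabolic equations in Besov--Morrey spaces}, arXiv:2301.04263.

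\end{thebibliography}

\end{document}
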